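\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Limit shapes from linear repetitivity]{Limit shapes and connective constants from linear repetitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the path metric of a linearly repetitive Delone graph in $\RR^d$ is asymptotic to a norm, uniformly in the base point. Hence every linearly repetitive tiling, and in particular every primitive self-similar tiling of finite local complexity, has a growth form. The result extends to Carnot groups, where it gives a version of Pansu's theorem without periodicity. We also prove that the connective constant of the self-avoiding walk exists on every linearly repetitive Delone graph in $\RR^d$, for instance on the Penrose and Ammann--Beenker tilings. For the proofs we transfer the insertion argument of Beckus, Hartnick and Pogorzelski from sub-additive functions of large sets to sub-additive functions of pairs of points.
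\end{abstract}
\maketitle

\section{Introduction}

A basic task in the study of aperiodic order is to decide which asymptotic properties of crystals survive when periodicity is weakened to \emph{linear repetitivity}, the requirement that each patch of radius $r$ reappear in every ball of radius $Cr$. All primitive self-similar tilings of finite local complexity have this property \cite{Sol98}. For quantities which scale like a volume the answer is known. Patch frequencies exist uniformly by a theorem of Lagarias and Pleasants \cite{LP03}, and so do averages of sub-additive set functions by work of Damanik and Lenz \cite{DL01}. Beckus, Hartnick and Pogorzelski \cite{BHP20} extended these results to amenable groups.

Much less is known about quantities which scale like a length. The simplest one arises in a model of crystal growth. Start from a finite patch $P_0$ of a tiling, and let $P_{n+1}$ be the union of all tiles that meet $P_n$. If $\frac1nP_n$ converges in the Hausdorff metric, the limit is called the \emph{growth form} or \emph{corona limit}. It exists for periodic tilings \cite{Zhu02,ACIK19}, and periodic metrics are even at bounded distance from norms \cite{Bur92}. In the aperiodic case it has been found for particular families by means of their special structure: Penrose tilings \cite{AI16}, tilings dual to grids \cite{DHS22,LuP24}, and, for the path metric of its edge graph, the pinwheel tiling \cite{RS96}. Shape theorems for stationary media such as \cite{Boi90} describe almost every element of a hull, but say nothing about a prescribed one. To our knowledge, the existence of the growth form has remained open even for self-similar tilings; see \cite{ACIK19,HS25} for discussions of this problem.

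We solve it for all linearly repetitive tilings. It is convenient to work with \emph{Delone graphs}, that is, graphs on a Delone set whose path metric is bi-Lipschitz equivalent to the ambient metric (Definition~\ref{def:graph}).

\begin{theorem}[Limit shapes, Euclidean case]\label{thm:euclid}
Let $\Gamma$ be a linearly repetitive Delone graph in $\RR^d$ with vertex set $\Lambda$ and path metric $d_\Gamma$. Then there is a norm $N$ on $\RR^d$ such that
\[
\lim_{r\to\infty}\ \sup_{x,y\in\Lambda,\ |y-x|\ge r}\left|\frac{d_\Gamma(x,y)}{N(y-x)}-1\right|=0 .
\]
\end{theorem}

\begin{corollary}[Existence of growth forms]\label{cor:tilings}
Every linearly repetitive tiling of $\RR^d$ has a growth form. It is a centrally symmetric convex body, which does not depend on the initial patch and is the same for all tilings in the hull.
\end{corollary}

These statements do not follow from the unique ergodicity of the hull. Example~\ref{ex:highways} is a repetitive Delone graph with uniform patch frequencies for which the conclusion of Theorem~\ref{thm:euclid} fails even at a fixed base point.

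Non-periodic linearly repetitive sets also exist in non-abelian groups such as the Heisenberg group \cite{BHP21}. There the role of norms is played by the Carnot--Carath\'eodory metrics $d_N$ recalled in Section~\ref{sec:prelim}. Pansu \cite{Pan83} showed that periodic metrics on nilpotent groups have asymptotic cones of this kind, and almost sure versions for random metrics are given in \cite{BT15,CF17}. We obtain a deterministic version without periodicity.

\begin{theorem}[Limit shapes, Carnot case]\label{thm:carnot}
Let $\Gamma$ be a linearly repetitive Delone graph in a Carnot group $G$, with vertex set $\Lambda$. Then there is a norm $N$ on the first layer of $G$ such that
\[
\lim_{r\to\infty}\ \sup_{x,y\in\Lambda,\ d_N(x,y)\ge r}\left|\frac{d_\Gamma(x,y)}{d_N(x,y)}-1\right|=0 .
\]
In particular, all asymptotic cones of $\Gamma$ are isometric to $(G,d_N)$.
\end{theorem}

Our method also applies to counting paths. Let $c_n(x)$ be the number of self-avoiding walks with $n$ steps that start at $x$. On a periodic graph, $c_n(x)^{1/n}$ converges to the \emph{connective constant} by a theorem of Hammersley \cite{Ham57}. The connective constants of the Penrose and Ammann--Beenker tilings have been estimated numerically \cite{Bri93,RRG03}, but we know of no earlier proof that the limits exist. The difficulty is that $c_n(x)$ depends on $x$, and only its maximum over $x$ is evidently sub-multiplicative.

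\begin{theorem}[Existence of the connective constant]\label{thm:saw}
For every linearly repetitive Delone graph in $\RR^d$ with vertex set $\Lambda$ there is $\mu\ge1$ such that
\[
\lim_{n\to\infty}\ \sup_{x\in\Lambda}\big|c_n(x)^{1/n}-\mu\big|=0 .
\]
\end{theorem}

The idea behind all three theorems comes from the proof of \cite[Theorem~3.1]{BHP20}, which in turn builds on \cite{LP03,DL01}. There one first constructs the upper limit $\nu^+$ of a sub-additive set function. If some large patch had a value below $\nu^+-\varsigma$, then repetitivity would place a copy of it in every large window, where it fills a definite proportion $\zeta$. Quasi-tiling the rest of the window gives an inequality of the form $\nu^+\le\nu^+-\zeta\varsigma$, which is absurd. Two new problems appear when windows are replaced by paths.

\begin{itemize}
\item A cheap patch of size $r$ is only available within distance $Cr$ of a given path. The detour to reach it is of the same order as the gain, and may well exceed it. We use that the upper limit is a convex function, hence differentiable in almost every direction. In such a direction, a detour of size $Cr$ which is spread over a length $Mr$ costs an arbitrarily small multiple of $r$ once $M$ is large. This yields a convergence theorem for functions of pairs of points (Theorem~\ref{thm:abstract}). Working at points of differentiability of the limit norm is a familiar device in first passage percolation, see for example \cite{DH14}.
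\item In a Carnot group, small perturbations of a straight line need not reach a neighbourhood of its endpoint. We show that they reach a large ball \emph{somewhere} (Lemma~\ref{lem:steer}), and this is enough because the cheap patch occurs in every such ball.
\end{itemize}

For Theorem~\ref{thm:saw} we combine the convergence theorem with a variant of the bridge decomposition of Hammersley and Welsh \cite{HW62}. Our arguments give no rate of convergence, and they do not compute $N$ or $\mu$.

Section~\ref{sec:prelim} collects the definitions. The convergence theorem is proved in Section~\ref{sec:abstract}. Section~\ref{sec:shapes} treats limit shapes and Section~\ref{sec:saw} treats self-avoiding walks. Two technical lemmas are proved in the appendix.

\section{Preliminaries on Delone graphs}\label{sec:prelim}

\subsection{Carnot groups}
Only Subsection~\ref{sec:carnot} and Lemma~\ref{lem:steer} need groups other than $\RR^d$. A \emph{Carnot group} is a simply connected Lie group $G$ with Lie algebra $V_1\oplus\dots\oplus V_s$, where $[V_1,V_i]=V_{i+1}$ and $V_{s+1}=0$. We write $\delta_r$ for the automorphism acting by $r^i$ on $V_i$, and $\pi:G\to V_1$ for the abelianization. A curve is \emph{horizontal} if it is absolutely continuous and almost everywhere tangent to the left translates of $V_1$. For a norm $N$ on $V_1$, the distance $d_N(x,y)$ is the infimum of the $N$-lengths of $\pi\circ c$ over all horizontal curves $c$ from $x$ to $y$.

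We fix a Euclidean norm $|\cdot|$ on $V_1$, denote the resulting distance by $d_0$, and put $|g|:=d_0(1_G,g)$. Balls are closed $d_0$-balls. The following facts are standard, see \cite{LD17} and \cite[Lemma~1.40]{FS82}.
\begin{enumerate}[(C1)]
\item Each $d_N$ is left-invariant, proper and geodesic, induces the topology of $G$, and is multiplied by $r$ under $\delta_r$. It is bi-Lipschitz equivalent to $d_0$.
\item Lipschitz curves are horizontal. A horizontal curve $c$ is determined by $c(0)$ and $(\pi\circ c)'$, and its endpoint depends continuously on $(\pi\circ c)'\in L^1$.
\item For some $k$, every element of $G$ is a product of $k$ elements of $\exp V_1$.
\end{enumerate}

\subsection{Delone graphs and linear repetitivity}
A set $\Lambda\subset G$ is \emph{Delone} if distances between its points are bounded below and every point of $G$ is within some distance $R$ of $\Lambda$. The letter $R$ keeps this meaning throughout.

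\begin{definition}\label{def:graph}
A \emph{Delone graph} in $G$ is a connected simple graph $\Gamma$ on a Delone set $\Lambda$, with edge lengths in a compact subinterval of $(0,\infty)$, whose path metric satisfies
\[
L^{-1}d_0(x,y)\le d_\Gamma(x,y)\le L\,d_0(x,y)\qquad(x,y\in\Lambda)
\]
for some $L\ge1$. The \emph{patch} on a ball $B$ is the subgraph induced on $\Lambda\cap B$, together with its edge lengths. We call $\Gamma$ \emph{linearly repetitive} if there is $C$ such that for all $r\ge1$ and $p\in G$, the patch on any ball of radius $r$ is a left translate of the patch on a ball contained in $B(p,Cr)$.
\end{definition}

For example, joining any two points at distance at most $3R$ turns a linearly repetitive Delone set into a linearly repetitive Delone graph. The edge graphs of the rhombic Penrose and Ammann--Beenker tilings are further examples.

\begin{lemma}\label{lem:copy}
If $\Gamma$ is linearly repetitive, then there is $C_0$ with the following property. For all distinct $x,y\in\Lambda$ and all $p\in G$ there is $\gamma\in G$ such that $\gamma x,\gamma y\in\Lambda$,
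\[
d_0(\gamma x,p)\le C_0\,d_0(x,y)\quad\text{and}\quad d_\Gamma(\gamma x,\gamma y)\le d_\Gamma(x,y).
\]
\end{lemma}

\begin{proof}
A geodesic of $\Gamma$ from $x$ to $y$ lies in the ball of radius $\max\{1,L^2d_0(x,y)\}$ around $x$. Translate the patch on this ball close to $p$, and use that $d_0(x,y)$ is bounded below.
\end{proof}

Some quantitative form of repetitivity is needed in Theorem~\ref{thm:euclid}.

\begin{example}\label{ex:highways}
Put $n_i:=2^{(i+2)^2}$ and $(m_k,l_k,q_k):=(n_{3k},n_{3k+1},n_{3k+2})$ for $k\ge1$. A \emph{highway of level $k$} is a translate of $[0,l_k]\times\{m_k\}$ by an element of $q_k\ZZ^2$. To the grid $\ZZ^2$ we add an edge between any two points at distance $2$ on a common highway. All edges get length $1$.

Outside the rows of height in $q_k\ZZ$, this graph agrees with a $q_k\ZZ^2$-periodic one, so it has uniform patch frequencies. Each patch of radius less than $m_{k+1}$ around $0$ recurs around all points of $q_{k+1}\ZZ^2+(0,q_{k+1}/2)$, so the graph is repetitive.

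Now $d_\Gamma(0,(l_k,0))\le l_k/2+2m_k=(\frac12+o(1))l_k$. On the other hand, a geodesic from $0$ to $(m_k/2,0)$ has $s\le m_k/2$ steps and meets no highway of level at least $k$. It needs at least $q_j/4$ steps to pass between two highways of level $j$. It therefore uses at most $\sum_{j<k}l_j(1+4s/q_j)\le s/8+o(m_k)$ added edges, whence $s\ge(\frac89-o(1))\,m_k/2$. Thus $d_\Gamma(0,(n,0))/n$ does not converge.
\end{example}

\section{An abstract convergence theorem}\label{sec:abstract}

\subsection{Statement of the theorem}
In this section $\Lambda$ is a Delone set in $\RR^d$. We fix a unit vector $e$ and constants $A>1$ and $H\ge1$, and we put
\[
h(v):=\langle v,e\rangle,\qquad \Cc:=\{v\in\RR^d: |v|<A\,h(v)\}.
\]
Then $\Cc$ is an open convex cone. A pair $(x,y)\in\Lambda^2$ is a \emph{forward pair} if $y-x\in\Cc$ and $h(y-x)\ge H$. If $(x,y)$ and $(y,u)$ are forward pairs, then so is $(x,u)$.

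\begin{definition}
A function $D:\Lambda^2\to\RR\cup\{\infty\}$ is a \emph{recurrent weight} if it has the following properties.
\begin{itemize}
\item[(W1)] There is $L_1$ with $|D(x,y)|\le L_1|y-x|$ for all forward pairs \emph{(boundedness)}.
\item[(W2)] $D(x,u)\le D(x,y)+D(y,u)$ for all forward pairs $(x,y)$ and $(y,u)$ \emph{(sub-additivity)}.
\item[(W3)] For every $\delta>0$ there is $C_\delta$ such that for every forward pair $(x,y)$ and every $p\in\RR^d$ there are $x',y'\in\Lambda$ with $D(x',y')\le D(x,y)$,
\[
|x'-p|\le C_\delta|y-x|\quad\text{and}\quad|(y'-x')-(y-x)|\le\delta|y-x|
\]
\emph{(linear recurrence)}.
\end{itemize}
\end{definition}

A sequence $(x_n,y_n,r_n)$ in $\Lambda^2\times(0,\infty)$ \emph{represents} $v$ if $r_n\to\infty$ and $(y_n-x_n)/r_n\to v$. If $v\in\Cc$, then $(x_n,y_n)$ is a forward pair for large $n$.

\begin{theorem}[Uniform convergence for pairs of points]\label{thm:abstract}
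For every recurrent weight $D$ there is a convex, positively homogeneous function $N:\Cc\to\RR$ such that
\[
\lim_{n\to\infty}\frac{D(x_n,y_n)}{r_n}=N(v)
\]
for every sequence $(x_n,y_n,r_n)$ which represents a vector $v\in\Cc$.
\end{theorem}

\subsection{The upper limit}
For $v\in\Cc$, let $N(v)$ be the supremum of $\limsup_n D(x_n,y_n)/r_n$ over all sequences representing $v$.

\begin{lemma}\label{lem:upper}
The function $N$ is positively homogeneous and convex, and $|N(v)|\le L_1|v|$. For every compact $K\subset\Cc$ and every $\eta>0$, all sufficiently large $r$ satisfy
\begin{equation}\label{eq:upper}
D(x,y)\le r\Big(N\big(\tfrac{y-x}{r}\big)+\eta\Big)\qquad\text{whenever }\tfrac{y-x}{r}\in K .
\end{equation}
\end{lemma}

\begin{proof}
The bound follows from (W1), and homogeneity follows by rescaling $r_n$. Let $(x_n,y_n,r_n)$ represent $v+w$ with $v,w\in\Cc$, and choose $u_n\in\Lambda$ within $R$ of $x_n+r_nv$. Then $(x_n,u_n,r_n)$ represents $v$ and $(u_n,y_n,r_n)$ represents $w$. By (W2), $N(v+w)\le N(v)+N(w)$. So $N$ is convex, and hence continuous. A sequence of counterexamples to \eqref{eq:upper} with $r\to\infty$ would have a subsequence representing some $v\in K$, with upper limit at least $N(v)+\eta$.
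\end{proof}

Being convex, $N$ is differentiable almost everywhere. Suppose that it is differentiable at $v$, with derivative $\ell$. Then $\ell(v)=N(v)$ by homogeneity. Since $N(tv+u)=tN(v+u/t)$, we get for every $\rho>0$ that
\begin{equation}\label{eq:flat}
\lim_{t\to\infty}\ \sup_{|u|\le\rho}\big|N(tv+u)-\ell(tv+u)\big|=0 .
\end{equation}

\subsection{Insertion of cheap pairs and the proof of the theorem}
\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Suppose that the theorem fails. After passing to a subsequence, some sequence representing some $v\in\Cc$ satisfies $D(x_n,y_n)\le(N(v)-2\eps)r_n$ with $\eps>0$.

\smallskip
\emph{Step 1: moving to a point of differentiability.}
Choose $u\in\Cc$ such that $N$ is differentiable at $v+u$, and so small that $N(v)+N(u)-N(v+u)<\eps$. Let $y_n'\in\Lambda$ be within $R$ of $y_n+r_nu$. Then $(x_n,y_n',r_n)$ represents $v+u$, and by (W2)
\[
\limsup_n\frac{D(x_n,y_n')}{r_n}\le N(v)-2\eps+N(u)<N(v+u)-\eps .
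\]
After a change of notation, we may thus assume that $N$ is differentiable at $v$, with derivative $\ell$, and that
\begin{equation}\label{eq:cheap}
D(x_n,y_n)\le(N(v)-\eps)r_n\qquad\text{for all }n .
\end{equation}

\emph{Step 2: one insertion.}
We choose constants in the following order.
\begin{enumerate}[(i)]
\item Let $\tau\in(0,1)$ satisfy $\|\ell\|\tau\le\eps/8$ and $B(v,\tau)\subset\Cc$. Put $\delta:=\tau/(2|v|+2)$ and $\rho:=C_\delta(|v|+1)+1$.
\item By \eqref{eq:flat} there is $M$ such that $K:=B(Mv,\rho)$ lies in $\Cc$ and $N\le\ell+\eps/8$ on $K$. Put $T:=2M+1$.
\item Fix $n$ so large that $r:=r_n$ satisfies \eqref{eq:upper} for $K$ and $\eta=\eps/8$, that all pairs with $(y-x)/r\in K\cup B(v,\tau)$ are forward pairs, and that
$|(y_n-x_n)/r-v|+2R/r\le\tau/2$.
\end{enumerate}
We claim that any $p,p'\in\Lambda$ with $|p'-p-Trv|\le2R$ form a forward pair with
\begin{equation}\label{eq:block}
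D(p,p')\le\big(TN(v)-\eps/4\big)r .
\end{equation}
Indeed, (W3) applied to $(x_n,y_n)$ and the point $p+Mrv$ gives $x,y\in\Lambda$ with
\[
D(x,y)\le(N(v)-\eps)r,\qquad |x-p-Mrv|\le(\rho-1)r,\qquad \Big|\frac{y-x}{r}-v\Big|\le\tau-\frac{2R}{r}.
\]
Write $x-p=r(Mv+u_1)$ and $p'-y=r(Mv+u_2)$. Then $|u_1|\le\rho-1$ and $|u_1+u_2|\le\tau$, so that $|u_2|\le\rho$. The three pairs $(p,x)$, $(x,y)$ and $(y,p')$ are forward pairs, and (W2) gives
\begin{align*}
\frac{D(p,p')}{r}&\le\Big(\ell(Mv+u_1)+\frac\eps4\Big)+\big(N(v)-\eps\big)+\Big(\ell(Mv+u_2)+\frac\eps4\Big)\\
&\le TN(v)+\|\ell\|\tau-\frac\eps2 .
\end{align*}
This proves \eqref{eq:block}.

\smallskip
\emph{Step 3: a definite proportion of insertions.}
Let $(p_m,q_m,s_m)$ be any sequence representing $v$. Put $j_m:=\lfloor s_m/(2Tr)\rfloor$ and $p_m^0:=p_m$. For $1\le i\le j_m$ choose $p_m^i\in\Lambda$ within $R$ of $p_m+iTrv$. Consecutive points satisfy \eqref{eq:block}, and $(p_m^{j_m},q_m,s_m)$ represents $v/2$. Therefore
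\[
\limsup_m\frac{D(p_m,q_m)}{s_m}\le\frac{TN(v)-\eps/4}{2T}+\frac{N(v)}2=N(v)-\frac{\eps}{8T}.
\]
Taking the supremum over all such sequences yields $N(v)\le N(v)-\eps/(8T)$, a contradiction.
\end{proof}

\section{Limit shapes}\label{sec:shapes}

\subsection{The Euclidean case}
\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Given $v\ne0$, take $e=v/|v|$, $A=2$ and $H=1$. The function $D=d_\Gamma$ satisfies (W1) and (W2), and it satisfies (W3) by Lemma~\ref{lem:copy}. By Theorem~\ref{thm:abstract}, $d_\Gamma(x_n,y_n)/r_n$ has the same limit $N(v)$ along all sequences representing $v$. With $N(0):=0$ this also holds for $v=0$.

The function $N$ is symmetric and positively homogeneous, and $N(v)\ge|v|/L$. It is sub-additive by the argument in Lemma~\ref{lem:upper}. So it is a norm. Finally, every sequence of pairs with $r_n:=|y_n-x_n|\to\infty$ has a subsequence representing a unit vector. This gives the asserted uniformity.
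\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tilings}]
As usual, the tiles are compact with non-empty interior, and there are finitely many of them up to translation. Mark an interior point in each tile, compatibly with translations. Join two marked points by an edge of length $1$ if their tiles meet. The tiles which meet a given segment span a connected subgraph, and their number is at most linear in the length of the segment. So we obtain a Delone graph $\Gamma$, and it is linearly repetitive.

Fix a marked point $x$ of $P_0$. There is $c$ such that $P_n$ contains all tiles at $d_\Gamma$-distance at most $n$ from $x$, and no tile at distance more than $n+c$. By Theorem~\ref{thm:euclid}, $\frac1nP_n$ converges to the unit ball of $N$.

Another tiling in the hull has the same patches. It is thus linearly repetitive, with some norm $N'$. Its geodesics can be copied into $\Gamma$, so $N\le N'$. By symmetry $N=N'$.
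\end{proof}

\begin{remark}
Axiom (W3) tolerates small rotations. The proof of Theorem~\ref{thm:euclid} therefore works as soon as, for each $\delta>0$, every patch of radius $r\ge1$ recurs in every ball of radius $C_\delta r$ up to an isometry whose linear part is $\delta$-close to the identity. A condition of this kind is studied for pinwheel-like tilings in \cite{FR14}.
\end{remark}

\subsection{The Carnot case}\label{sec:carnot}
Let $\Gamma$ be a linearly repetitive Delone graph in a Carnot group $G$. We now say that $(x_n,y_n,r_n)$ \emph{represents} $g\in G$ if $r_n\to\infty$ and $\delta_{1/r_n}(x_n^{-1}y_n)\to g$. Let $F(g)$ be the supremum of $\limsup_n d_\Gamma(x_n,y_n)/r_n$ over all such sequences. Choosing intermediate points within $R$ of $x_n\delta_{r_n}(g)$, we see as in Lemma~\ref{lem:upper} that
\[
F(gg')\le F(g)+F(g'),\qquad F(\delta_tg)=tF(g),\qquad F(g^{-1})=F(g),
\]
and that $|g|/L\le F(g)\le L|g|$. In particular $F$ is continuous. As before, it follows that
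\begin{equation}\label{eq:upperG}
d_\Gamma(x,y)\le r\big(F(q)+o(1)\big),\qquad q:=\delta_{1/r}(x^{-1}y),
\end{equation}
as $r\to\infty$, uniformly for $q$ in a compact set.

Put $N(v):=F(\exp v)$ for $v\in V_1$. Since $\exp(v+w)=\lim_k(\exp(v/k)\exp(w/k))^k$, the function $N$ is a norm. Approximating the derivative of a horizontal curve by step functions and using (C2), we get
\begin{equation}\label{eq:FdN}
F(g)\le d_N(1_G,g).
\end{equation}
The detours in Step 2 are supplied by the next lemma, which is proved in the appendix.

\begin{lemma}[Steering]\label{lem:steer}
For $v\in V_1\setminus\{0\}$ and $C>0$ there are $k\in\NN$ and $\rho\ge1$ such that for every $M\ge1$ the set
\[
Q_M:=\big\{\exp(t_1Mv+u_1)\cdots\exp(t_kMv+u_k):\ t_i\in[1,\rho],\ u_i\in V_1,\ |u_i|\le\rho\big\}
\]
contains a ball of radius $C$.
\end{lemma}

\begin{proposition}\label{prop:lower}
If $(x_n,y_n,r_n)$ represents $g$, then $\liminf_n d_\Gamma(x_n,y_n)/r_n\ge N(\pi g)$.
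\end{proposition}

\begin{proof}
Suppose not. Replace $y_n$ by a vertex within $R$ of $y_n\exp(r_nu)$, where $u\in V_1$ is small. This replaces $g$ by $g\exp u$ and changes both sides by at most $L|u|$. We may thus assume that $N$ is differentiable at $v:=\pi g\neq0$, with derivative $\ell$, and that $d_\Gamma(x_n,y_n)\le(N(v)-\eps)r_n$ for all $n$ and some $\eps>0$.

Apply Lemma~\ref{lem:steer} with $C:=C_0(|g|+1)$, where $C_0$ is as in Lemma~\ref{lem:copy}. By \eqref{eq:flat} there is $M\ge1$ such that
\begin{equation}\label{eq:flatG}
N(tv+u)\le\ell(tv+u)+\frac{\eps}{4(k+1)}\qquad\text{for }t\ge M,\ |u|\le k\rho+1 .
\end{equation}
Let $B(q_M,C)\subset Q_M$, and put $T:=(k\rho+1)M+1$.

\smallskip
\textbf{Claim.} If $n$ is large and $r:=r_n$, then for all $p\in\Lambda$ and $a\in V_1$ with $|a-\pi p-Trv|\le R$ there is $p'\in\Lambda$ with
\[
|\pi p'-a|\le R\quad\text{and}\quad d_\Gamma(p,p')\le(TN(v)-\eps/2)r .
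\]

\smallskip
In the proof of the claim, the terms $o(1)$ refer to $n\to\infty$ and are uniform in $p$ and $a$. Lemma~\ref{lem:copy} gives a left translate $(x,y)$ of $(x_n,y_n)$ with $d_\Gamma(x,y)\le(N(v)-\eps)r$ and $d_0(x,p\,\delta_r(q_M))\le Cr$. Then $q:=\delta_{1/r}(p^{-1}x)$ lies in $Q_M$, say $q=\prod_i\exp(t_iMv+u_i)$.

Put $w:=(a-\pi y)/r$, and let $p'\in\Lambda$ be within $R$ of $y\exp(rw)$. Then $|\pi p'-a|\le R$. Moreover $\pi q+v+w=Tv+o(1)$, that is,
\[
w=\Big(T-1-M\sum_it_i\Big)v-\sum_iu_i+o(1).
\]
The coefficient of $v$ is at least $M$. So \eqref{eq:flatG} applies to $w$ and to the $k$ vectors $t_iMv+u_i$. Since $F(q)\le\sum_iN(t_iMv+u_i)$, we obtain
\[
F(q)+N(w)\le\ell(\pi q+w)+\eps/4=(T-1)N(v)+\eps/4+o(1).
\]
Both $q$ and $w$ stay in compact sets. Applying \eqref{eq:upperG} to $(p,x)$ and $(y,p')$ now gives $d_\Gamma(p,p')/r\le TN(v)-3\eps/4+o(1)$. This proves the claim.

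\smallskip
Fix $r$ as in the claim, and let $(p_m,z_m,s_m)$ be any sequence representing $\exp v$. Starting from $p_m^0:=p_m$, the claim yields vertices $p_m^j$ with
\[
|\pi p_m^j-\pi p_m-jTrv|\le R,\qquad d_\Gamma(p_m^j,p_m^{j+1})\le(TN(v)-\eps/2)r .
\]
Consider the maps $t\mapsto\delta_{1/s_m}\big(p_m^{-1}p_m^{\lfloor ts_m/(Tr)\rfloor}\big)$ on $[0,1]$. They are Lipschitz with a common constant, up to an additive error tending to $0$. Each subsequential limit is a Lipschitz curve starting at $1_G$ with projection $t\mapsto tv$. By (C2) it equals $t\mapsto\exp(tv)$.

For $j_m:=\lfloor s_m/(Tr)\rfloor$ we conclude that $d_\Gamma(p_m^{j_m},z_m)\le L\,d_0(p_m^{j_m},z_m)=o(s_m)$. Hence $\limsup_m d_\Gamma(p_m,z_m)/s_m\le N(v)-\eps/(2T)$. This contradicts the definition of $N(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carnot}]
Let $(x_n,y_n,r_n)$ represent $g$, and suppose that $d_\Gamma(x_n,y_n)/r_n\to\lambda$. By compactness of the unit sphere of $G$, it suffices to show that $\lambda=d_N(1_G,g)$. One inequality is \eqref{eq:FdN}.

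For the other, fix a geodesic of $\Gamma$ from $x_n$ to $y_n$. For $t\in[0,1]$, let $c_n(t)$ be its last vertex at distance at most $t\,d_\Gamma(x_n,y_n)$ from $x_n$. Along a subsequence, $\delta_{1/r_n}(x_n^{-1}c_n(t))$ converges uniformly to a Lipschitz curve $c$ from $1_G$ to $g$. For a partition $0=t_0<\dots<t_j=1$, Proposition~\ref{prop:lower} applies to each pair $(c_n(t_{i-1}),c_n(t_i))$ and gives
\[
\sum_iN\big(\pi c(t_i)-\pi c(t_{i-1})\big)\le\lambda .
\]
So $c$ is a horizontal curve whose projection has $N$-length at most $\lambda$.
\end{proof}

\section{Self-avoiding walks}\label{sec:saw}

Let $\Gamma$ be a linearly repetitive Delone graph in $\RR^d$. We may give all edges length $1$, so that each step has Euclidean length at most $L$. Let $\Delta\ge2$ bound the degrees. In this section all walks are self-avoiding, and $|\gamma|$ denotes the number of steps of $\gamma$.

The sequence $\max_xc_n(x)$ is sub-multiplicative, so $\mu:=\lim_n(\max_xc_n(x))^{1/n}$ exists. Only the lower bound in Theorem~\ref{thm:saw} needs proof. It is trivial if $\mu=1$, so we assume $\mu>1$ and fix $z\in(1/\mu,1)$. We will show that $\inf_{x,m}z^mc_m(x)>0$.

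\subsection{Bridges}
There is $\kappa\ge1$ such that any two vertices $x,y$ are joined by a \emph{straight walk}. By this we mean a walk $(\gamma_0,\dots,\gamma_n)$ for which there are points $p_i$ on the segment $[x,y]$ with
\begin{equation}\label{eq:straight}
|\gamma_i-p_i|\le\kappa,\qquad i\le\kappa(|p_i-x|+1),\qquad n-i\le\kappa(|y-p_i|+1).
\end{equation}
To see this, divide $[x,y]$ into $\lceil|y-x|\rceil$ equal parts, choose vertices within $R$ of the division points, join them by geodesics, and erase loops. Erasing loops can only decrease $i$ and $n-i$.

Given $e$ and $A$ as in Section~\ref{sec:abstract}, put
\[
K:=\lceil\kappa(2\kappa A+1)\rceil+1,\qquad H:=2\kappa+KL .
\]
We call $h(x)$ the \emph{height} of $x$. Since $h$ may have local maxima on $\Gamma$, the usual notion of a bridge has to be relaxed near the endpoints.

\begin{definition}
Let $(x,y)$ be a forward pair. A walk $\gamma$ from $x$ to $y$ is a \emph{bridge} if
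\begin{itemize}
\item[(B1)] $|\gamma|\le2\kappa A\,h(y-x)$;
\item[(B2)] all its vertices have height in $[h(x)-\kappa,h(y)+\kappa]$;
\item[(B3)] only its first $K$ vertices can have height at most $h(x)+\kappa$, and only its last $K$ vertices can have height at least $h(y)-\kappa$.
\end{itemize}
\end{definition}

Every bridge has at least $K$ steps. By \eqref{eq:straight}, a straight walk between the points of a forward pair is a bridge. For instance, $h(\gamma_i)\le h(x)+\kappa$ implies $|p_i-x|\le2\kappa A$ and thus $i<K$.

\begin{lemma}[Concatenation]\label{lem:concat}
Let $\gamma$ and $\gamma'$ be bridges from $x$ to $y$ and from $y$ to $u$. Let $\gamma*\gamma'$ follow $\gamma$ until it first meets $\gamma'$, and then follow $\gamma'$. This is a bridge from $x$ to $u$, and
\[
|\gamma|+|\gamma'|-2K\le|\gamma*\gamma'|\le|\gamma|+|\gamma'| .
\]
For fixed $x,y,u$, the map $(\gamma,\gamma')\mapsto\gamma*\gamma'$ is at most $\Delta^{2K}$-to-one.
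\end{lemma}

\begin{proof}
By (B2), a common vertex of $\gamma$ and $\gamma'$ has height within $\kappa$ of $h(y)$. By (B3), it is among the last $K$ vertices of $\gamma$ and the first $K$ vertices of $\gamma'$. This gives the bounds on the length. It also shows that $(\gamma,\gamma')$ is determined by $\gamma*\gamma'$, the last $K$ steps of $\gamma$ and the first $K$ steps of $\gamma'$.

Conditions (B1) and (B2) are clear. Since $H>2\kappa$, no vertex of $\gamma'$ has height at most $h(x)+\kappa$, and no vertex of $\gamma$ has height at least $h(u)-\kappa$. So (B3) is inherited as well.
\end{proof}

For a forward pair, define
\[
Z(x,y):=\sum_{\gamma\text{ bridge from }x\text{ to }y}z^{|\gamma|},\qquad D(x,y):=2K\log\Delta-\log Z(x,y).
\]
For all other pairs put $D(x,y):=\infty$.

\begin{lemma}\label{lem:weight}
The function $D$ is a recurrent weight.
\end{lemma}

\begin{proof}
With $m:=2\kappa A\,h(y-x)$ we have $z^m\le Z(x,y)\le\Delta^{m+1}$, which gives (W1). Since $z<1$, Lemma~\ref{lem:concat} yields $Z(x,u)\ge\Delta^{-2K}Z(x,y)Z(y,u)$, which is (W2). All bridges from $x$ to $y$ lie in the ball of radius $2\kappa AL|y-x|$ around $x$. A translation carrying the patch on this ball to another patch maps them injectively to bridges. So linear repetitivity gives (W3).
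\end{proof}

\subsection{Bridges of large weight}
We next find, somewhere in $\Gamma$, pairs for which $Z$ is exponentially large. This part does not use repetitivity.

Let $\omega$ be a walk and $e$ a unit vector, with height function $h$. Put $K_0:=L(\kappa+2R+1)$ and $E:=K_0L$. A vertex $w$ of $\omega$ is an \emph{$e$-exit} if there is a walk of at most $K_0$ steps which starts at $w$, meets $\omega$ only in $w$, and ends at height greater than $\max_\omega h+\kappa$.

Exits exist. Indeed, take a highest vertex $t$ of $\omega$ and a geodesic from $t$ to a vertex within $R$ of $t+(\kappa+R+1)e$, and let $w$ be the last vertex of $\omega$ on this geodesic. Every $e$-exit satisfies $h(w)\ge\max_\omega h-E$, and it remains an $e$-exit of every sub-walk containing it.

An \emph{$S$-crossing in direction $e$} is a walk whose initial vertex $x$ is a $(-e)$-exit and whose final vertex $y$ is an $e$-exit, with $h(y-x)\ge S$. An \emph{$S$-crossing} is an $S$-crossing in one of the $2d$ coordinate directions $\pm e_j$. The following variant of the Hammersley--Welsh decomposition is proved in the appendix.

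\begin{lemma}\label{lem:crossings}
Let $1<\lambda<\mu$. For all sufficiently large $S$ there are $x\in\Lambda$ and $n\ge S/L$ such that more than $\lambda^n$ distinct $S$-crossings with $n$ steps start at $x$.
\end{lemma}

\begin{proposition}\label{prop:heavy}
There are $e$, $A$ and $v\in\Cc$ such that the limit function of $D$ from Theorem~\ref{thm:abstract} satisfies $N(v)<0$.
\end{proposition}

\begin{proof}
Choose $\lambda\in(1/z,\mu)$ and then $\theta\in(0,1)$ with $\lambda z^{1+4\kappa\theta}>1$. Put $A:=2(L+3)/\theta$. We apply Lemma~\ref{lem:crossings} and let $S\to\infty$, so that $n\to\infty$. All statements below hold for large $S$.

There are $O(n^d)$ possibilities for the endpoint and the direction of the crossings. So there is a family $\mathcal F$ of at least $\lambda^n/O(n^d)$ crossings with $n$ steps which have common endpoints $x,y$ and a common direction $e$. We pass to a subsequence along which $e$ is constant.

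Choose $x',y'\in\Lambda$ within $R$ of $x-\theta ne$ and $y+\theta ne$, respectively. Then $(y'-x')/n$ lies in the compact set
\[
\{v: |v|\le L+3,\ h(v)\ge\theta\}\subset\Cc .
\]

We extend each $\gamma\in\mathcal F$ to a bridge from $x'$ to $y'$. Since $y$ is an exit, a walk of at most $K_0$ steps leads from $y$ to a vertex $y_1$ with $h(y_1)>\max_\gamma h+\kappa$, without meeting $\gamma$ again. The pair $(y_1,y')$ is a forward pair, so a straight walk from $y_1$ to $y'$ is a bridge. By (B2) it stays strictly above $\max_\gamma h$. Follow the first of these two walks until it meets the second, and then follow the second. The result is a walk from $y$ to $y'$ with at most $2\kappa\theta n$ steps. It meets $\gamma$ only in $y$ and has height at least $h(y)-E$ throughout.

In the same way we get a walk from $x'$ to $x$, of height at most $h(x)+E$. The two extensions are disjoint because $S>2E$. Together with $\gamma$ they form a walk $\tilde\gamma$ from $x'$ to $y'$ with
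\[
|\tilde\gamma|\le(1+4\kappa\theta)n\le2\kappa A\,h(y'-x').
\]
The vertices of $\gamma$ and of the two exit walks have height in $[h(x)-E,h(y)+E]$. This interval is contained in $(h(x')+\kappa,h(y')-\kappa)$. Hence $\tilde\gamma$ inherits (B2) and (B3) from the two straight walks, and it is a bridge.

The map $\gamma\mapsto\tilde\gamma$ is injective, since $\gamma$ is the part of $\tilde\gamma$ between $x$ and $y$. Therefore
\[
Z(x',y')\ge\big(\lambda z^{1+4\kappa\theta}\big)^n/O(n^d).
\]
A subsequence of the triples $(x',y',n)$ represents some $v\in\Cc$. By Lemma~\ref{lem:weight} and Theorem~\ref{thm:abstract}, $N(v)\le-\log(\lambda z^{1+4\kappa\theta})<0$.
\end{proof}

\subsection{The connective constant}
\begin{proof}[Proof of Theorem~\ref{thm:saw}]
Let $v$ be as in Proposition~\ref{prop:heavy}, and put $c:=-N(v)/2>0$. By Theorem~\ref{thm:abstract}, if $T$ is large, then \emph{every} pair with $|y-x-Tv|\le2R$ is a forward pair with $Z(x,y)\ge\exp(cT)$. A bridge for such a pair has at most $n_T:=\lceil2\kappa A(Th(v)+2R)\rceil$ steps. Fix $T$ so large that in addition $\exp(cT)\ge\Delta^{4K}n_T$ and all these bridges have more than $2K$ steps.

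Let $x\in\Lambda$ and $m\ge1$. Put $x_0:=x$, and choose $x_i\in\Lambda$ within $R$ of $x+iTv$ for $i\ge1$. By the pigeonhole principle, for each $i$ there is $n_i\in(2K,n_T]$ such that at least $\Delta^{4K}z^{-n_i}$ bridges from $x_{i-1}$ to $x_i$ have exactly $n_i$ steps.

Let $k$ be minimal with $\sum_{i\le k}(n_i-2K)\ge m$. Repeated use of Lemma~\ref{lem:concat} produces at least
\[
\Delta^{2Kk}z^{-(n_1+\dots+n_k)}\ge\Delta^{2Kk}z^{-m}
\]
distinct walks starting at $x$. Each has between $m$ and $m+2Kk+n_T$ steps. At most $\Delta^{2Kk+n_T+1}$ of them share the same first $m$ steps. Hence
\[
c_m(x)\ge\Delta^{-n_T-1}z^{-m}\qquad\text{for all }x\in\Lambda\text{ and }m\ge1 .
\]
Letting $z$ decrease to $1/\mu$, we obtain $\liminf_m\inf_xc_m(x)^{1/m}\ge\mu$.
\end{proof}

\appendix
\section{Steering and crossings}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
The group $G$ is a quotient of the free nilpotent Lie group of step $s$ on $V_1$. Horizontal curves lift, so the quotient map sends each ball onto a ball of the same radius. We may therefore assume that $G$ is free nilpotent.

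By (C3), the polynomial map $\Phi(w_1,\dots,w_k):=\exp w_1\cdots\exp w_k$ from $V_1^k$ to $G$ is onto for some $k$. By Sard's theorem it is a submersion at some point, and hence outside a proper algebraic subset. Let
\[
O:=\{tv+u:\ t>1,\ u\perp v\}.
\]
This set is open, so $\Phi$ maps some bounded subset of $O^k$ onto a set containing a ball. Multiplying all $w_i$ by $\lambda\ge1$ preserves $O$ and applies $\delta_\lambda$ to the image. Thus for some $\rho$ the products of $k$ factors $\exp(t_iv+u_i)$, with $t_i\in[1,\rho]$, $u_i\perp v$ and $|u_i|\le\rho$, cover a ball $B(q,C)$.

Since $G$ is free nilpotent, it has an automorphism $\alpha_M$ which multiplies $v$ by $M$ and fixes $v^\perp\subset V_1$ pointwise. It maps these products into $Q_M$. Its inverse has norm at most $1$ on $V_1$ and is therefore $1$-Lipschitz for $d_0$. Hence
\[
B(\alpha_Mq,C)\subset\alpha_M\big(B(q,C)\big)\subset Q_M .\qedhere
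\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crossings}]
The \emph{$j$-width} of a walk is the difference between the largest and the smallest $j$-th coordinate of its vertices. Put $S':=S+2E$.

Suppose that a walk has $j$-width at least $S'$ and starts at a $(\pm e_j)$-exit. Cut it at a $(\mp e_j)$-exit. The first part is an $S$-crossing, and the second part is a shorter walk which again starts at an exit. We repeat this until the remaining part has $j$-width less than $S'$.

An arbitrary walk can be cut at an $e_j$-exit, and the procedure applies to both halves, one of them read backwards. Reversals of crossings are crossings. So every walk is a concatenation of $S$-crossings and at most two walks of $j$-width less than $S'$.

Apply this for $j=1,\dots,d$ in turn, each time to the pieces left over from the previous round. We find that every walk is a concatenation of $S$-crossings and at most $2^d$ \emph{small} walks, all of whose widths are less than $S'$. As $\Lambda$ is uniformly discrete, a small walk has at most $n_S$ steps, where $n_S$ depends only on $S$ and $\Gamma$. An $S$-crossing has at least $S/L$ steps. Hence a walk with $n$ steps has at most $J:=nL/S+2^d$ pieces.

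Now suppose that for all $x$ and $n$, at most $\lambda^n$ distinct $S$-crossings with $n$ steps start at $x$. We count walks by choosing the cutting times, then which pieces are small, and then the pieces one after another. This gives
\[
\max_xc_n(x)\le\Big(\sum_{i\le J}\binom ni\Big)\,2^J\,\Delta^{2^dn_S}\,\lambda^n .
\]
Taking $n$-th roots and letting $n\to\infty$ yields $\mu\le(1+\eta_S)\lambda$, where $\eta_S$ depends only on $L/S$ and tends to $0$ as $S\to\infty$. Since $\lambda<\mu$, this is impossible for large $S$.
\end{proof}

\end{document}
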